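\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\gS}{\mathfrak S}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Asymptotics for the third order periodic operator]
{A short proof of the spectral asymptotics for the third order periodic operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{47E05, 34L20}
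\keywords{third order periodic operator, ramifications, spectral asymptotics}

\begin{abstract}
We give a short proof of the theorem of Badanin and Korotyaev on the
ramifications of the self-adjoint third order operator with periodic
coefficients. It uses one iteration of the integral equation for the
monodromy matrix and the discriminant of a $2\times2$ matrix. It covers all
integrable coefficients and gives a smaller remainder. As a complement, we
derive the asymptotics of the periodic and antiperiodic eigenvalues, and of
the band of multiplicity three for small coefficients, from a single Riccati
equation.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $p,q\in L^1(\T)$, $\T=\R/\Z$, be real, and let
\[
H=i\partial^3+ip\partial+i\partial p+q
\]
act in $L^2(\R)$. We write $\wh f_n=\int_0^1f(t)e^{-2\pi int}dt$ and shift the
spectral parameter so that $\wh q_0=0$. This is the Lax operator of the bad
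Boussinesq equation on the circle. Its non-self-adjoint counterpart was
studied by McKean \cite{McK}. Badanin and Korotyaev developed the Floquet
theory of $H$ in \cite{BK2} and found its spectral asymptotics in \cite{BK1}.
Our purpose is to simplify the proof of the main result of \cite{BK1}, its
Theorem~1.1. References to both papers are to their arXiv versions.

The equation
\begin{equation}\label{eq}
i(y''+py)'+ipy'+qy=\lambda y
\end{equation}
is the system
\begin{equation}\label{sys}
Y'=AY,\qquad
Y=\begin{pmatrix}y\\y'\\y''+py\end{pmatrix},\qquad
A=\begin{pmatrix}0&1&0\\-p&0&1\\i(q-\lambda)&-p&0\end{pmatrix}.
\end{equation}
The \emph{monodromy matrix} $M(\lambda)$, which takes $Y(0)$ to $Y(1)$, is
entire in $\lambda$. Its eigenvalues $\tau_1,\tau_2,\tau_3$ are the
\emph{multipliers}. Put
\[
T=\Tr M,\qquad \rho=\disc M=\prod_{j<l}(\tau_j-\tau_l)^2 .
\]
Like \cite{BK1}, we take the Floquet description of the spectrum from
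\cite[Proposition~1.1 and Theorem~1.4~i)]{BK2}: \emph{the operator $H$ is
self-adjoint on its maximal domain, its spectrum is absolutely continuous, and
the multiplicity at $\lambda\in\R$ is the number of $j$ with
$|\tau_j(\lambda)|=1$.} This is the only result about $H$ that we quote, and
it serves only to express the multiplicity through the multipliers. We denote
by $\gS_3$ the spectrum of multiplicity three.

The zeros of $\rho$ are called \emph{ramifications}. For $p=q=0$ they are
double and lie at
\[
r_n^0=i\Big(\frac{2\pi n}{\sqrt3}\Big)^3,\qquad n\in\Z .
\]
In general we label them $r_n^\pm$, $n\in\Z$, with multiplicity, so that
$\Im r_n^-\le\Im r_n^+\le\Im r_{n+1}^-$ and the non-real ones satisfy
$r_n^\pm=\ol{r_{-n}^\mp}$. This is the labeling of \cite{BK1}; the proof below
shows that it is possible.

\begin{theorem}\label{T1}
Let $p,q\in L^1(\T)$.

i) The discriminant $\rho$ is entire, and on the real line it takes the real
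values
\begin{equation}\label{rT}
\rho=|T|^4-8\Re T^3+18|T|^2-27 .
\end{equation}

ii) We have
\begin{equation}\label{S3}
\gS_3=\{\lambda\in\R:|\tau_1|=|\tau_2|=|\tau_3|=1\}
=\{\lambda\in\R:\rho(\lambda)\le0\}.
\end{equation}
This set is a finite, possibly empty, union of bounded intervals.

iii) As $n\to+\infty$,
\begin{equation}\label{ram}
r_n^\pm=\ol{r_{-n}^\mp}
=r_n^0-i\frac{4\pi n}{\sqrt3}
\Big(\wh p_0\mp\frac{|\wh p_n|}{\sqrt3}+O(n^{-1})\Big).
\end{equation}
\end{theorem}

\noindent\textbf{Remark.}
i) In \cite{BK1} the bracket in \eqref{ram} is printed as
\begin{equation}\label{old}
\wh p_0\mp|\wh p_n|+O(w_n)+O(n^{-1}),\qquad\text{where}\quad
\sum_{n\ge1}\frac{|w_n|^2}n<\infty ,
\end{equation}
and the proof passes through Lemmas 2.2 and 4.3 there, which assume
$p,q\in L^2(\T)$. The absence of $1/\sqrt3$ appears to be a misprint, since
the last display of Section~4 of \cite{BK1} leads to this factor. With the
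factor restored, \eqref{ram} is the assertion of \cite{BK1} for all integrable
$p,q$, with $w_n=0$.

ii) The literal form \eqref{old} also follows from \eqref{ram}, with
$w_n=|\wh p_n|$, whenever $\sum_{n\ge1}|\wh p_n|^2/n<\infty$, in particular
for $p\in L^2(\T)$. Comparison of the two formulas shows that \eqref{old} is
false for every other $p$. An example is
$p=\sum_{n\ge2}(\log n)^{-1/2}\cos2\pi nt$, which is integrable because its
coefficients are convex and tend to zero \cite[Ch.~V.1]{Z}.

\medskip

The next two theorems are complements and are not used in the proof of
Theorem~\ref{T1}. Let $\lambda_n$ be the eigenvalues of \eqref{eq} under the
condition $y(t+1)=(-1)^ny(t)$. For each parity of $n\in\Z$ we list them in
increasing order, normalized by $|\lambda_n^{1/3}-\pi n|<1$ for large $|n|$.

\begin{theorem}\label{T2}
Let $p,q\in L^1(\T)$. As $n\to\pm\infty$,
\begin{equation}\label{per}
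\lambda_n=(\pi n)^3-2\wh p_0\pi n-\sigma_n+o(n^{-1}),\qquad
\sigma_n=\frac{8n}\pi\sum_{m\ge1}\frac{m^2|\wh p_m|^2}{16m^4-12m^2n^2+9n^4}.
\end{equation}
\end{theorem}

\noindent\textbf{Remark.}
i) If $p\in L^2(\T)$, then $n\sigma_n\to0$ by dominated convergence, and
\eqref{per} is the formula of \cite[Theorem~1.2~i)]{BK1}. For $p\in L^1(\T)$
the term $\sigma_n$ cannot be dropped: if
$p=\sum_{m\ge1}m^{-1/4}\cos2\pi mt$, then $|\sigma_n|\ge c|n|^{-1/2}$.

ii) We do not treat the inverse result \cite[Theorem~1.2~ii)]{BK1}.

\begin{theorem}\label{T3}
Let $p,q\in L^1(\T)$, $\wh p_0=0$, and suppose that
\[
h=\frac23\sum_{m\ge1}\Big(\frac{|\wh p_m|^2}{(2\pi m)^2}
-\frac{3|\wh q_m|^2}{(2\pi m)^4}\Big)\ne0 .
\]
There are functions $r^\pm(\ve)$, analytic near $0$, with $r^\pm(0)=0$ and
\[
r^+(\ve)-r^-(\ve)=4h^{3/2}\ve^3+O(\ve^4),
\]
such that the following holds for the coefficients $\ve p,\ve q$ with small
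real $\ve\ne0$. If $h>0$, then $\gS_3$ is the segment with endpoints
$r^\pm(\ve)$. If $h<0$, then $\gS_3$ is empty.
\end{theorem}

This is \cite[Theorem~1.3]{BK1}, whose proof also assumes $h\ne0$.

We now compare our proof of Theorem~\ref{T1} with earlier work. For parts
i), ii) we follow \cite{BK1,BK2} with small changes; the difficulty lies in
part iii). In \cite{BK1} the equation $\rho=0$ is first converted, by means of
asymptotics and symmetries of the individual multipliers, into an approximate
equation for $4T(\lambda)-\ol{T(\bar\lambda)}^2$. The trace detects $\wh p_n$
only in the second order of perturbation theory, so it is expanded through the
third order, and an appendix is needed for the resulting double and triple
integrals.

The matrix $M$ itself detects $\wh p_n$ in the first order. Moreover, in the
\emph{lower} half-plane the two colliding multipliers are the largest ones.
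There, after a change of basis and a scaling, $M$ is a small perturbation of
$\diag(1,1,0)$, and the crudest bound for the remainder suffices. We never
need to choose branches of the multipliers.

The closest earlier argument is that of \cite{BK3}, where an analogue of
\eqref{ram} for even order operators is derived from Jost type solutions and
an analysis of $\det(M-\tau)$ near the ramifications. Matrix perturbation
theory was applied to the monodromy matrix of second order systems in
\cite{BBK}. For the non-self-adjoint third order operator, McKean \cite{McK}
removes one multiplier by passing to a Hill equation with an energy-dependent
potential, see also \cite{BK4,BK5}. We remove it by a change of basis in
$\C^3$, an elementary case of the reduction process of \cite[Ch.~II]{Ka}.
Reduction to a $2\times2$ matrix is also a standard way to estimate the gaps
of Hill and Dirac operators \cite{DM}. The diagonalization in Section~2 is
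the one used in \cite{BK1,BK2}, and the counting of zeros follows the pattern
of \cite{PT}. The Riccati substitution of Section~5 is classical; for the
non-self-adjoint operator it is used in \cite{BK5}.

Section~2 contains the estimate of the monodromy matrix. In Section~3 we count
the ramifications and prove parts i), ii) of Theorem~\ref{T1}, and in
Section~4 we prove part iii). Sections 5 and 6 are devoted to
Theorems~\ref{T2} and \ref{T3}.

\section{Monodromy matrix}

Since $\Tr A=0$, we have $\det M=1$. Let $J$ be the antidiagonal matrix with
entries $1,-1,1$. For real $\lambda$ the matrix $JA$ is skew-Hermitian, so
$M^*JM=J$, and $M^{-1}$ is similar to $M^*$. Hence the entire function
$\wt T=\Tr M^{-1}$ equals $\ol{T(\bar\lambda)}$, and
\begin{equation}\label{D}
D(\tau,\lambda):=\det(M-\tau)=-\tau^3+T\tau^2-\wt T\tau+1 .
\end{equation}
The discriminant of this cubic is
\begin{equation}\label{rho}
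\rho=T^2\wt T^2-4T^3-4\wt T^3+18T\wt T-27 .
\end{equation}

Let $R=|\lambda|^{1/3}\ge1$, and let $\mu_1,\mu_2,\mu_3$ be the cube roots of
$-i\lambda$, in any order. Put
\[
\Omega=\diag(\mu_1,\mu_2,\mu_3),\qquad
a=\max_j|e^{\mu_j}|,\qquad b=\max_j|e^{-\mu_j}| .
\]
Let $U$ be the matrix with columns $(1,\mu_l,\mu_l^2)^\top$. The rows of
$U^{-1}$ are $\frac13(1,\mu_j^{-1},\mu_j^{-2})$, so the substitution $Y=UX$
turns \eqref{sys} into
\begin{equation}\label{X}
X'=(\Omega+V)X,\qquad V_{jl}=\frac{iq-(\mu_j+\mu_l)p}{3\mu_j^2},\qquad
\int_0^1|V|\,dt=O(R^{-1}).
\end{equation}
Here $|\cdot|$ is the operator norm.

\begin{lemma}
Uniformly in $|\lambda|\ge1$,
\begin{equation}\label{M}
U^{-1}MU=e^\Omega+\int_0^1e^{(1-t)\Omega}V(t)e^{t\Omega}dt+O(aR^{-2}),
\end{equation}
and the integral is $O(aR^{-1})$. Moreover,
\begin{equation}\label{tr}
T=\sum_je^{\mu_j}+O(aR^{-1}),\qquad \wt T=\sum_je^{-\mu_j}+O(bR^{-1}).
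\end{equation}
\end{lemma}

\begin{proof}
Iterate the equation
$X(t)=e^{t\Omega}X(0)+\int_0^te^{(t-s)\Omega}V(s)X(s)ds$.
Since $|e^{t\Omega}|=a^t$ for $t\ge0$, the term of order $m$ in the resulting
series for $U^{-1}MU$ has norm at most $a(\int_0^1|V|)^m/m!$. This gives
\eqref{M} and the estimate of $T$. The estimate of $\wt T$ follows by
conjugation, since the cube roots of $-i\bar\lambda$ are $-\bar\mu_j$.
\end{proof}

\section{Ramifications}

The function $|e^w-1|$ is bounded away from zero on the set where $\Re w\le0$
and $\dist(w,2\pi i\Z)\ge1$. Thus, with an absolute constant $c>0$,
\begin{equation}\label{low}
|e^\alpha-e^\beta|\ge c\max\{|e^\alpha|,|e^\beta|\}\qquad\text{if}\quad
\dist(\alpha-\beta,2\pi i\Z)\ge1 .
\end{equation}

\begin{lemma}\label{count}
Let $R_n=(2n+1)\pi/\sqrt3$. For large $n$ the function $\rho$ has exactly
$4n+2$ zeros, counted with multiplicity, in the disk $|\lambda|<R_n^3$.
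\end{lemma}

\begin{proof}
For $p=q=0$ the discriminant is
\[
\rho_0=\prod_{j<l}(e^{\mu_j}-e^{\mu_l})^2
=64\prod_{j<l}\sinh^2\frac{\mu_j-\mu_l}2,\qquad\text{where}\quad
(\mu_j-\mu_l)^3=\pm3\sqrt3\,\lambda .
\]
Its zeros in the disk are the double zeros $r_m^0$, $|m|\le n$.

The numbers $|e^{\mu_j}|$ have product $1$, so in decreasing order they are
$a\ge b/a\ge1/b$. Hence $a^3$, $b^3$ and $ab$ do not exceed $a^2b^2$, and
\eqref{rho}, \eqref{tr} give $\rho-\rho_0=O(a^2b^2R^{-1})$. On the boundary of
the disk $|\mu_j-\mu_l|=(2n+1)\pi$ for $j\ne l$, so \eqref{low} gives
$|\rho_0|\ge c^6a^4(b/a)^2=c^6a^2b^2$. Rouch\'e's theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} i), ii)]
i) This follows from \eqref{rho}, since $\wt T=\ol T$ on $\R$.

ii) The first equality in \eqref{S3} is the Floquet description quoted in
Section~1. Let $\lambda\in\R$. As $\tau_1\tau_2\tau_3=1$, we have
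\[
\rho=f_{12}f_{13}f_{23},\qquad
f_{jl}=\frac{(\tau_j-\tau_l)^2}{\tau_j\tau_l}
=\frac{\tau_j}{\tau_l}+\frac{\tau_l}{\tau_j}-2 .
\]
If all $|\tau_j|=1$, then all $f_{jl}\le0$, so $\rho\le0$. Otherwise, since
$M^{-1}$ is similar to $M^*$, we may assume that $r=|\tau_2|\ne1$,
$\tau_3=1/\bar\tau_2$ and $|\tau_1|=1$. Then $f_{13}=\ol{f_{12}}\ne0$ and
$f_{23}=(r-r^{-1})^2>0$, so $\rho>0$. This proves \eqref{S3}.

On $\gS_3$ we have $|T|\le3$. For real $\lambda$ the numbers $|e^{\mu_j}|$ are
$a,1,a^{-1}$ with $a=e^{\sqrt3R/2}$, so \eqref{tr} gives $|T|\to\infty$ as
$\lambda\to\pm\infty$. Thus $\gS_3$ is bounded. Its boundary points are zeros
of the entire function $\rho\not\equiv0$, so there are finitely many of them.
\end{proof}

\section{Asymptotics of the ramifications}

We begin with a fact from linear algebra.

\begin{lemma}\label{block}
Let $N=\diag(1,1,0)+E$, where $|E|\le\delta$ and $\delta$ is small. Let $E_0$
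be the upper left $2\times2$ block of $E$. Then there is a matrix
$B=E_0+O(\delta^2)$ such that
\[
\disc N=(1+O(\delta))\big((B_{11}-B_{22})^2+4B_{12}B_{21}\big).
\]
\end{lemma}

\begin{proof}
Write $N=\left(\begin{smallmatrix}I+E_0&\beta\\ \gamma&*\end{smallmatrix}\right)$.
Its characteristic polynomial $\tau(\tau-1)^2+O(\delta)$ has a root
$\sigma=O(\delta)$. Since $I+E_0-\sigma$ is invertible, the corresponding
eigenvector can be taken in the form $\binom u1$, with
$u=-(I+E_0-\sigma)^{-1}\beta=O(\delta)$. Replace the third basis vector by this
eigenvector. Then $N$ becomes
$\left(\begin{smallmatrix}I+B&0\\ \gamma&\sigma\end{smallmatrix}\right)$ with
$B=E_0-u\gamma$. Both eigenvalues of $I+B$ differ from $\sigma$ by
$1+O(\delta)$, so $\disc N=(1+O(\delta))\disc B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} iii)]
Let $n\to+\infty$ and $x=2\pi n/\sqrt3$. Near $r_{-n}^0=-ix^3$ we use the
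complex variable $s$ defined by
\begin{equation}\label{s}
\lambda=-ix^3+2ix\Big(\wh p_0-\frac s{\sqrt3}\Big),\qquad |s|\le\|p\|_{L^1}+1 .
\end{equation}
All estimates below are uniform in $s$. Write $\lambda=-i\zeta^3$, where
$\zeta=x+O(n^{-1})$ is analytic in $s$. Then the cube roots of $-i\lambda$ are
\[
\mu_{1,2}=e^{\pm i\pi/3}\zeta=\frac\zeta2\pm i(\pi n+\theta),\qquad
\mu_3=-\zeta,
\]
where
\[
\theta=\frac{\sqrt3}2(\zeta-x)=\frac{s-\sqrt3\,\wh p_0}{3x}+O(n^{-3}).
\]
In particular $a=O(|e^{\zeta/2}|)$, and \eqref{M} gives
\[
N:=(-1)^ne^{-\zeta/2}U^{-1}MU=\diag(1,1,0)+E,\qquad E=O(n^{-1}).
\]

We compute the block $E_0$. The $(j,l)$ entry of the integral in \eqref{M} is
$e^{\mu_j}\int_0^1e^{(\mu_l-\mu_j)t}V_{jl}\,dt$. Here
$e^{(\mu_2-\mu_1)t}=e^{-2\pi int}(1+O(n^{-1}))$, and by \eqref{X}
\[
(V_{jl})_{j,l=1}^2=-\frac p{3x}
\begin{pmatrix}1-i\sqrt3&\bar\omega\\ \omega&1+i\sqrt3\end{pmatrix}+O(n^{-2})
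\quad\text{in }L^1(\T),\qquad \omega=e^{2\pi i/3}.
\]
The term $e^\Omega$ contributes $\diag(i\theta,-i\theta)+O(n^{-2})$ to $E_0$.
Altogether,
\[
E_0=-\frac1{3x}
\begin{pmatrix}\wh p_0-is&\bar\omega\,\wh p_n\\[2pt]
\omega\,\ol{\wh p_n}&\wh p_0+is\end{pmatrix}+O(n^{-2}).
\]
By Lemma~\ref{block}, the analytic function
$F(s)=-\frac94x^2\disc N=-\frac94x^2e^{-3\zeta}\rho(\lambda)$ has the form
\[
F(s)=\big(1+O(n^{-1})\big)
\Big(\big(s+O(n^{-1})\big)^2
-\big(\wh p_n+O(n^{-1})\big)\big(\ol{\wh p_n}+O(n^{-1})\big)\Big).
\]
Thus, with a constant $C$ independent of $n$ and $s$,
\begin{equation}\label{F}
\big|F(s)-(s-|\wh p_n|)(s+|\wh p_n|)\big|
\le\frac Cn\max\Big\{|s|,|\wh p_n|,\frac1n\Big\}.
\end{equation}

Let $G$ be the union of the two open disks with centers $\pm|\wh p_n|$ and
radius $(C+1)/n$. On $\partial G$ both factors $s\mp|\wh p_n|$ have modulus at
least $(C+1)/n$, and the larger modulus is at least
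$\max\{|s|,|\wh p_n|,1/n\}$. By \eqref{F} and Rouch\'e's theorem, $F$ has one
zero in each disk if the disks are disjoint, and two zeros in $G$ if they
overlap. In both cases we obtain two zeros, counted with multiplicity,
\begin{equation}\label{spm}
s^\pm=\pm|\wh p_n|+O(n^{-1}),\qquad \Re s^-\le\Re s^+ .
\end{equation}

The corresponding points \eqref{s} and their conjugates are four zeros of
$\rho$ in the annulus $R_{n-1}^3\le|\lambda|<R_n^3$. By Lemma~\ref{count} the
annulus contains no others. This holds for all large $n$, so the $4n+2$ zeros
in the disk $|\lambda|<R_n^3$ are eventually those with the smallest
$|\Im\lambda|$. They therefore receive the labels $r_m^\pm$, $|m|\le n$, and
$s^\pm$ corresponds to $r_{-n}^\mp=\ol{r_n^\pm}$. Substituting \eqref{spm} into
\eqref{s} and conjugating, we get \eqref{ram}. The proof of Theorem~\ref{T1}
is complete.
\end{proof}

\section{The periodic spectrum}

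For $k\in\C$ and an integer $m\ne0$ put
\[
\xi=2\pi m,\qquad d_m=\xi^2+3k\xi+3k^2,\qquad\text{so that}\quad
d_md_{-m}=\xi^4-3k^2\xi^2+9k^4 .
\]
The following lemma holds for complex $p,q$ as well.

\begin{lemma}\label{ric}
Let $y$ be a solution of \eqref{eq} without zeros such that $y'=i(k+v)y$, where
$v$ is $1$-periodic and $\wh v_0=0$. Then
\begin{gather}
\lambda=k^3-2k\wh p_0+\int_0^1(3kv^2-2pv+v^3)\,dt,\label{R0}\\
d_m\wh v_m=(2k+\xi)\wh p_m-\wh q_m
-\tfrac32(2k+\xi)\wh{(v^2)}_m+2\wh{(pv)}_m-\wh{(v^3)}_m,\qquad m\ne0.\label{Rm}
\end{gather}
\end{lemma}

\begin{proof}
With $w=k+v$ we have $y''+py=(iw'-w^2+p)y$. Hence \eqref{eq} gives
\[
\lambda=-w''-\tfrac{3i}2(w^2)'+w^3-2pw+ip'+q
\]
in the sense of distributions. Now take Fourier coefficients.
\end{proof}

Let $k$ be real or small, so that $d_m\ne0$. Suppose that $u\in C(\T)$ solves
the linear part of \eqref{Rm}:
\begin{equation}\label{u}
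\wh u_0=0,\qquad d_m\wh u_m=(2k+\xi)\wh p_m-\wh q_m .
\end{equation}
We apply Parseval's identity, with Fej\'er summation for $\int pu$, and average
the terms $m$ and $-m$. This gives the absolutely convergent series
\begin{equation}\label{phi}
\int_0^1(3ku^2-2pu)\,dt=\phi(k):=\sum_{m\ne0}
\frac{k(3|\wh q_m|^2-\xi^2|\wh p_m|^2)+2(\xi^2-3k^2)\Re(\wh p_m\ol{\wh q_m})}
{\xi^4-3k^2\xi^2+9k^4}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
The eigenvalues are the zeros of $D(\tau,\cdot)$, $\tau=\pm1$. They are real,
since the boundary problems are symmetric. By \eqref{D} and \eqref{tr},
\[
D(\tau,\lambda)=\prod_j(e^{\mu_j}-\tau)+O(R^{-1}\max\{a,b\}).
\]
The product has the simple zeros $(\pi n)^3$, $(-1)^n=\tau$. Consider the
contours $R=\pi|n+1|$ and $\{z^3:|z-\pi n|=1\}$ for such $n$ with $|n|$ large.
On them, by \eqref{low}, the modulus of the product is at least
$c^3\prod_j\max\{1,|e^{\mu_j}|\}\ge c^3\max\{a,b\}$. Rouch\'e's theorem now
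justifies our labeling: $\lambda_n=z^3$ with $z\in\R$, $|z-\pi n|<1$.

Take $\mu_1=iz$, so that $|\Re\mu_{2,3}|=\sqrt3|z|/2$. Let $X$ be the solution
of \eqref{X} that corresponds to an eigenfunction $y$, with $\max|X|=1$. For
$j=2,3$, boundedness of $X$ gives
\[
X_j(t)=\int_{\pm\infty}^te^{\mu_j(t-s)}(VX)_j(s)\,ds=O(n^{-1}),
\]
where the sign is that of $\Re\mu_j$. Also
$X_1(t)=e^{izt}X_1(0)+O(n^{-1})$ on $[0,1]$, whence $|X_1(0)|\to1$. Since
$y=\sum X_j$ and $y'=\sum\mu_jX_j$, we obtain on $[0,1]$
\[
y=X_1(0)e^{izt}(1+O(n^{-1})),\qquad y'=izy+O(1).
\]
Thus $y$ has no zeros, and the mean of $y'/(iy)$ is $z+O(n^{-1})$. This mean
lies in $\pi n+2\pi\Z$, so it equals $\pi n$. Hence Lemma~\ref{ric} applies
with $k=\pi n$ and $\|v\|_\infty=O(1)$.

Put $\nu_m=|m|+|n|$. Then $d_m\asymp\nu_m^2$, and \eqref{Rm} gives
$\wh v_m=O(\nu_m^{-1})$. So $\|v\|_2$ and $\|v^2\|_2$ are $O(|n|^{-1/2})$.
Define $u$ by \eqref{u} and put $g=v-u$. From \eqref{Rm} and from the
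Riemann--Lebesgue lemma, respectively, we get
\[
\sum_m\nu_m^2|\wh g_m|^2=O(n^{-1}),\qquad
\sum_m\nu_m^{-2}(|\wh p_m|^2+|\wh q_m|^2)=o(n^{-1}).
\]
Therefore $g$ and $u$ are continuous, $\|g\|_2=O(|n|^{-3/2})$ and
$\|u\|_2=o(|n|^{-1/2})$. By the Cauchy--Schwarz inequality, each of
$\int pg$, $k\int(v^2-u^2)$ and $\int v^3$ is $o(n^{-1})$. Now \eqref{R0}
becomes
\[
\lambda_n=k^3-2k\wh p_0+\phi(k)+o(n^{-1}).
\]
The terms of \eqref{phi} that contain $\wh q_m$ contribute
$O(\sum|\wh q_m|\nu_m^{-2})=o(n^{-1})$, and the others add up to $-\sigma_n$.
\end{proof}

\section{Small coefficients}

We replace $p,q$ by $\ve p,\ve q$, so that $M$ and $D$ become entire in
$(\lambda,\ve)$. The function $\phi$ still refers to $p,q$.

\begin{proof}[Proof of Theorem \ref{T3}]
For $\ve=0$ we have $D(1,\lambda)=\prod_j(e^{\mu_j}-1)=-i\lambda+O(\lambda^2)$.
Hence near $k=\lambda=\ve=0$ the equation $D(e^{ik},\lambda)=0$ is equivalent to
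$\lambda=\Lambda(k,\ve)$, where $\Lambda$ is analytic and $\Lambda(k,0)=k^3$.
For real $k,\ve$ the zeros of $D(e^{ik},\cdot)$ are symmetric about $\R$ by
\eqref{D}, so $\Lambda$ is real.

At $\lambda=\ve=0$ the kernel of $M-I$ is spanned by $(1,0,0)^\top$. Therefore,
for $\lambda=\Lambda(k,\ve)$, the solution $y$ with $y(t+1)=e^{ik}y(t)$,
$y(0)=1$, depends analytically on $(k,\ve)$. It is close to $1$ on $[0,1]$ and
equals $e^{ikt}$ for $\ve=0$. Thus Lemma~\ref{ric} applies with
$v=\ve u+O(\ve^2)$ in $C(\T)$, and $u$ satisfies \eqref{u} by \eqref{Rm}. From
\eqref{R0} and \eqref{phi} we obtain
\[
\Lambda(k,\ve)=k^3+\ve^2\phi(k)+O(\ve^3),\qquad \phi'(0)=-3h .
\]
Consequently,
\[
\Lambda(\ve\kappa,\ve)=\Lambda(0,\ve)+\ve^3\big(\kappa^3-3h\kappa+O(\ve)\big),
\]
where the bracket is analytic in $(\kappa,\ve)$. Since $h\ne0$, it has two
nondegenerate critical points $\kappa^\pm=\mp\sqrt h+O(\ve)$, analytic in
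$\ve$. We take for $r^\pm$ the critical values
\[
r^\pm(\ve)=\Lambda(\ve\kappa^\pm,\ve)=\Lambda(0,\ve)\pm2h^{3/2}\ve^3+O(\ve^4).
\]

Now let $\ve\ne0$ be real and small. The bound for $\gS_3$ in Section~3 is
uniform in $|\ve|\le1$. Moreover, $\rho\to\rho_0$ locally uniformly as
$\ve\to0$, and $\rho_0>0$ on $\R\setminus\{0\}$. So only small $\lambda$ can
belong to $\gS_3$.

Fix a small disk $|k|<k_0$. By Rouch\'e's theorem, for small $\lambda,\ve$ it
contains exactly three roots of $\Lambda(k,\ve)=\lambda$ and no critical points
other than $\ve\kappa^\pm$. All multipliers are close to $1$, so they are the
values of $e^{ik}$ at these roots. Thus $\lambda\in\gS_3$ if and only if all
three roots are real. For $h<0$ this is impossible, because $\Lambda(\cdot,\ve)$
has no real critical point in the disk. For $h>0$ it has one local maximum and
one local minimum on $(-k_0,k_0)$, and the three roots are real exactly when
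$\lambda$ lies in the segment with endpoints $r^\pm(\ve)$.
\end{proof}

\end{document}
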